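\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thmgs}{Theorem GS}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Golod--Shafarevich algebras and groups\\ have purely exponential graded growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Golod--Shafarevich inequality estimates the Hilbert series of an algebra from below. We prove estimates in the opposite direction. They show that the Hilbert function of every Golod--Shafarevich algebra, graded or not, finitely presented or not, lies between $\rho^k$ and $C\rho^k$, where $\rho$ is the growth rate and $C$ is explicit. It follows that the $k$-th Zassenhaus quotient of every Golod--Shafarevich pro-$p$ group has dimension of order $\rho^k/k$. We also extend the Golod--Shafarevich test for infinitude, in particular for class field towers, from degree one to all degrees, and find the optimal bound for each component of a $k$-step nilpotent quadratic algebra with $d$ relations.
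\end{abstract}

\section{Introduction}

The theorem of Golod and Shafarevich \cite{gosh} says that an algebra with few relations is large. Much of the later work concerns the algebras for which its estimate is attained. Anick \cite{ani2,ani1} studied this problem for generic algebras, Iyudu and Shkarin \cite{is5,isk} for nilpotent quadratic algebras, and Labute \cite{lab} for pro-$p$ groups. In applications, however, little is known about the relations apart from their number and degrees, and the estimate may be off by an exponential factor. Here we ask what these data say about the actual Hilbert series. It turns out that they determine every coefficient up to a bounded factor, once a single number, the growth rate, is given.

Below $\K$ is any field and $X$ is a set of $n\geq 1$ variables. We consider algebras $R=\K\langle\!\langle X\rangle\!\rangle/J$, where $J$ is the closed ideal generated by a family of noncommutative power series, the {\it relations}. Each relation $f$ is assigned an integer $\deg f\geq 2$ such that $f$ has no terms of degree less than $\deg f$. The number $r_j$ of relations of degree $j$ is assumed to be finite for every $j$. Let $\m$ be the maximal ideal of $R$. We put
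\begin{gather*}
a_k=\dim \m^k/\m^{k+1},\qquad s_k=a_0+\dots+a_k=\dim R/\m^{k+1},\\
H_R(t)=\sum_{k\geq0}a_kt^k,\qquad P(t)=1-nt+\sum_{j\geq2}r_jt^j,
\end{gather*}
and $a_k=s_k=0$ for $k<0$. If each relation $f$ is homogeneous of degree $\deg f$, we do not distinguish $R$ from the corresponding graded algebra $\bigoplus R_k$, and then $a_k=\dim R_k$. Inequalities between power series are understood coefficientwise.

Since $a_{i+j}\leq a_ia_j$, the {\it growth rate}
$$
\rho=\lim_{k\to\infty}a_k^{1/k}=\inf_{k\geq1}a_k^{1/k}
$$
exists. We recall the classical estimate in the form due to Vinberg \cite{vin}; see also the survey \cite{ersh}.

\begin{thmgs}
The inequality $\frac{P(t)H_R(t)}{1-t}\geq\frac1{1-t}$ always holds. In the graded case, $P(t)H_R(t)\geq1$.
\end{thmgs}

\begin{definition}
We call $R$ a {\it Golod--Shafarevich algebra} if the series $P$ converges to a negative number at some $t_0\in(0,1)$. In this case $\tau$ denotes the least positive root of $P$.
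\end{definition}

Note that $\tau<t_0$ and $P'(\tau)<0$, because $P$ is convex on $[0,t_0]$. Theorem~GS gives $\rho\geq1/\tau$. Our main result is the following.

\begin{theorem}\label{main}
Let $R$ be a Golod--Shafarevich algebra. Then
$$
\rho^k\leq a_k\leq C\rho^k\quad\text{for all $k\geq0$},\qquad\text{where}\quad C=\frac1{\tau(1-\tau)|P'(\tau)|}.
$$
\end{theorem}

The constant depends only on $P$, although $\rho$ depends on the relations themselves. In particular, $(a_k/C)^{1/k}\leq\rho\leq a_k^{1/k}$, so the finite dimensional quotient $R/\m^{k+1}$ determines $\log\rho$ with error at most $\frac{\log C}{k}$. One cannot replace `negative' by `non-positive' in the hypothesis. Indeed, the tensor product of two free algebras of rank $m\geq2$ has $P(t)=(1-mt)^2$ and $a_k=(k+1)m^k$.

Now let $G$ be a pro-$p$ group given by a presentation with the minimal number $n$ of generators. Its completed group algebra $R=\F_p[[G]]$ has the above form, with one relation $g-1$ for each relator $g$. We call $G$ a {\it Golod--Shafarevich group} if $R$ is a Golod--Shafarevich algebra for some such presentation. This happens, for instance, if $n\geq 2$ and there are fewer than $n^2/4$ relators. The {\it Zassenhaus filtration} of $G$ consists of the subgroups $D_k=\{g\in G:g-1\in\m^k\}$.

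\begin{theorem}\label{groups}
Let $G$ be a Golod--Shafarevich pro-$p$ group, $\ell_k=\dim_{\F_p}D_k/D_{k+1}$, and let $\rho$ and $C$ be as in Theorem~$\ref{main}$. Then
\begin{equation}\label{cheb}
\frac1{2C^4}\leq\liminf_{k\to\infty}\frac{k\ell_k}{\rho^k}\leq\limsup_{k\to\infty}\frac{k\ell_k}{\rho^k}\leq2C^2.
\end{equation}
In particular, $\log|G:D_{k+1}|$ lies between two positive multiples of $\rho^k/k$.
\end{theorem}

Thus, up to a bounded factor, Witt's formula for free groups holds for all Golod--Shafarevich groups, with $\rho$ in place of the rank. This covers the pro-$p$ completions of Golod's torsion groups and the Galois groups of the $p$-class field towers that satisfy the Golod--Shafarevich condition.

For monomial algebras, that is, for languages defined by forbidden subwords, bounds of the form $a_k\leq C\rho^k$ were proved by Pavlov \cite{pav} and by Bui and Rosenfeld \cite{buro}, under smallness conditions on the set of forbidden words. The latter paper also deduces the computability of the growth rate. These are the closest predecessors of Theorem~\ref{main} that we know of. One cannot simply reduce to them by passing to leading monomials, since a Gr\"obner basis may be much larger than the given set of relations. For groups, the numbers $\ell_k$ have been studied in cases where $H_R$ is an explicit rational function, such as free, Demushkin and mild groups \cite{lab,mrt,ham}. Ray \cite{ray} estimates $\rho$, and $a_k$ and $\ell_k$ for fixed $k$, in certain families of class field towers. Our theorems need no assumption on the cohomology or on the shape of the relations.

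The method gives information without the Golod--Shafarevich condition as well.

\begin{theorem}\label{euler}
Let $R$ be given by $n$ generators and $d<\infty$ relations. Let $\chi$ be a positive number with $\chi\geq d-n+1$, and put
$$
\sigma=1+\sqrt\chi,\qquad\lambda=\max\{\rho,\sigma\},\qquad\mu=1+\frac{\chi}{\lambda-1}.
$$
Then
\begin{equation}\label{upper}
\frac{H_R(t)}{1-t}\leq\frac1{(1-t)(1-\lambda t)(1-\mu t)}.
\end{equation}
Moreover, with $\Sigma_k=1+2\sigma+3\sigma^2+\dots+(k+1)\sigma^k$, the following hold.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] If $s_k\geq\Sigma_k$ for one $k\geq1$, then $R$ is infinite dimensional and $\rho\geq\sigma$.
\item[\rm(b)] We have $\rho>\sigma$ if and only if $s_k>\Sigma_k$ for some $k$. In this case $a_k\leq C\rho^k$ for some $C$ and all $k$, and if $R=\F_p[[G]]$, then $(\ref{cheb})$ holds with this $C$.
\end{itemize}
\end{theorem}

For example, let $G\neq1$ be the Galois group of the $p$-class field tower of a number field with unit group $U$, and let $\nu=\dim_{\F_p}U/U^p$. By a theorem of Shafarevich, $G$ has a minimal presentation with $d\leq n+\nu$; see \cite{roq}. Hence we may take $\chi=\nu+1$.

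\begin{corollary}\label{tower}
The $p$-class field tower is infinite if, for some $k\geq1$,
$$
\dim\F_p[[G]]/\m^{k+1}\geq\sum_{j=0}^k(j+1)\bigl(1+\sqrt{\nu+1}\bigr)^j.
$$
\end{corollary}

The left-hand side depends only on the finite group $G/D_{k+1}$. For $k=1$ the condition is $n\geq2+2\sqrt{\nu+1}$, which is the classical criterion. By Theorem~\ref{euler}(b), these tests together detect every tower with $\rho>1+\sqrt{\nu+1}$.

Finally, consider {\it quadratic algebras}, whose relations are homogeneous of degree $2$. Such an algebra is {\it $k$-step nilpotent} if $R_k=0$.

\begin{theorem}\label{quad}
Let $R$ be a quadratic algebra with $d$ relations.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] If $R$ is infinite dimensional, then $H_R(t)\leq(1-\rho t)^{-1}(1-dt/\rho)^{-1}$.
\item[\rm(b)] If $R$ is $k$-step nilpotent and $\theta=\frac\pi{k+1}$, then
$$
\dim R_j\leq d^{j/2}\,\frac{\sin(j+1)\theta}{\sin\theta}\qquad\text{for $0\leq j<k$}.
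$$
\end{itemize}
\end{theorem}

The case $j=1$ of (b) reads $d\geq n^2/(4\cos^2\theta)$. This is the consequence of Theorem~GS noted by Polishchuk and Positselski \cite{popo}, whose optimality is the subject of \cite{is5,isk}. We shall see that the algebras constructed in these two papers make (b) optimal in all degrees at once.

\section{Main lemma}

The idea is to apply the Golod--Shafarevich count to the right ideal $\m^i$. This module has $a_i$ generators and two kinds of relations. The first kind arises when a defining relation of $R$ extends past the $i$-th letter of a word. Counting such occurrences is a familiar device in combinatorics on words (compare \cite{buro}), and a similar count of dimensions underlies the quantum Lov\'asz local lemma \cite{aks}. The second kind comes from the higher terms of the defining relations. We show that the number of relations of the second kind is bounded by the excess in Theorem~GS.

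For $i\geq0$ and $e\geq1$, put
$$
\epsilon_i=s_i-ns_{i-1}+\sum_{l\geq2}r_ls_{i-l}-1,\qquad h_{i,e}=\sum_{l<i}a_l\,r_{i+e-l}.
$$
Then $\epsilon_0=0$, and the definition of $\epsilon_i$ is equivalent to
\begin{equation}\label{excess}
P(t)H_R(t)=1+(1-t)\sum_{m\geq0}\epsilon_mt^m.
\end{equation}
Theorem~GS says that $\epsilon_i\geq0$ for all $i$.

We use the Schreier--Lewin formula \cite{lew}: a right ideal of finite codimension $s$ in the free algebra $\K\langle X\rangle$ is a free right module of rank $(n-1)s+1$.

\begin{lemma}\label{cut}
For every $i\geq1$ and $j\geq0$,
\begin{equation}\label{cutineq}
s_{i+j}-s_{i-1}\geq a_is_j-\epsilon_is_{j-1}-\sum_{e=1}^jh_{i,e}s_{j-e}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers in (\ref{cutineq}) do not change if we delete from the relations all terms of degree greater than $i+j$, keeping the assigned degrees. So we may work in the free algebra $F=\K\langle X\rangle$. Let $I$ and $N$ be the ideals of $F$ generated by the relations and by $X$ respectively, and let
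$$
A=I+N^i,\qquad B=I+N^{j+1}.
$$
These ideals have codimensions $s_{i-1}$ and $s_j$. By the Schreier--Lewin formula, $E=A/AB$ is a free right $F/B$-module of rank $g=(n-1)s_{i-1}+1$. Hence
$$
\dim E=gs_j\qquad\text{and}\qquad\dim E/EN=g.
$$
Let $Z$ be the image of $I$ in $E$. Since $I+AB=I+N^{i+j+1}$ and $I+AN=I+N^{i+1}$, we have
\begin{equation}\label{dims}
\dim E/Z=s_{i+j}-s_{i-1}\qquad\text{and}\qquad\dim E/(Z+EN)=a_i.
\end{equation}
An element of $EN^e$ is zero if $e>j$, and is annihilated by $I+N^{j+1-e}$ if $0\leq e\leq j$. Therefore
\begin{equation}\label{cyclic}
\text{an element of $EN^e$ generates a submodule of dimension at most $s_{j-e}$.}
\end{equation}

Choose a set $T$ of words which is a basis of $F$ modulo $A$ and contains exactly $a_l$ words of degree $l$ for each $l<i$. Since $F={\rm span}\,T+A$ and $AI\subseteq AB$, the right module $Z$ is generated by the images of the products $uf$, where $u\in T$ and $f$ is a relation. We call a pair $(u,f)$ {\it short} if $\deg u+\deg f\leq i$, and {\it long} otherwise.

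There are $h_{i,e}$ long pairs with $\deg u+\deg f=i+e$. For each of them, $uf\in N^{i+e}\subseteq AN^e$, so the image of $uf$ lies in $EN^e$.

There are $\sum_lr_ls_{i-l}$ short pairs. Let $W\subseteq Z$ be the linear span of the images of the corresponding products. The long products vanish in $E/EN$, so $W$ maps onto $(Z+EN)/EN$. By (\ref{dims}), this space has dimension $g-a_i$. Hence
$$
\dim(W\cap EN)\leq\sum_lr_ls_{i-l}-(g-a_i)=\epsilon_i.
$$

Thus $Z$ is generated by $g-a_i$ elements of $E$, at most $\epsilon_i$ elements of $EN$, and $h_{i,e}$ elements of $EN^e$ for each $e\geq1$. By (\ref{cyclic}),
$$
\dim Z\leq(g-a_i)s_j+\epsilon_is_{j-1}+\sum_{e=1}^jh_{i,e}s_{j-e}.
$$
Subtracting this from $\dim E=gs_j$ and using (\ref{dims}), we get (\ref{cutineq}).
\end{proof}

Summation over $j$ turns Lemma~\ref{cut} into an upper bound for the excess.

\begin{lemma}\label{key}
Let $0<t<1$ be such that $\rho t<1$ and $P$ converges at $t$. Then for every $i\geq1$,
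\begin{equation}\label{key1}
a_i-\epsilon_it-\sum_{e\geq1}h_{i,e}t^e<t^{-i}.
\end{equation}
Equivalently,
\begin{equation}\label{key2}
(1-t)\sum_{m\leq i}\epsilon_mt^m<P(t)\sum_{l<i}a_lt^l.
\end{equation}
\end{lemma}

\begin{proof}
The sum $S=\sum_js_jt^j$ is finite and positive. The series in (\ref{key1}) converges because $P$ does. Multiply (\ref{cutineq}) by $t^j$ and sum over $j\geq0$. On the left we get a number less than $t^{-i}S$. On the right we get $S$ times the left-hand side of (\ref{key1}). This proves (\ref{key1}).

Next, regard $P(t)\sum_{l<i}a_lt^l$ as a power series. In degrees up to $i$ it agrees with $P(t)H_R(t)-a_it^i$, and for $e\geq1$ its coefficient of $t^{i+e}$ is $h_{i,e}$. By (\ref{excess}),
$$
P(t)\sum_{l<i}a_lt^l=1+(1-t)\sum_{m\leq i}\epsilon_mt^m+\epsilon_it^{i+1}-a_it^i+\sum_{e\geq1}h_{i,e}t^{i+e}.
$$
Hence (\ref{key1}) and (\ref{key2}) are equivalent.
\end{proof}

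\section{Proof of Theorem~\ref{main}}

The right-hand side of (\ref{key2}) involves the very numbers that we want to estimate. We shall express them through the $\epsilon_m$, after which most of the two sides cancels. For this we need to know the coefficients of
$$
\frac1{P(t)}=\sum_{m\geq0}\pi_mt^m\qquad\text{and}\qquad\frac{1-t}{P(t)}=\sum_{m\geq0}q_mt^m.
$$
Put $\gamma=\frac1{\tau|P'(\tau)|}$, so that $C=\frac\gamma{1-\tau}$.

\begin{lemma}\label{coef}
For all $m,e\geq0$,
$$
1\leq\pi_m\tau^m\leq\gamma,\qquad 0\leq q_m\tau^m\leq\gamma\qquad\text{and}\qquad q_{m+e}\tau^e\geq(1-\tau)q_m.
$$
\end{lemma}

\begin{proof}
Since $P(\tau)=0$, division by $1-t/\tau$ gives
$$
P(t)=\Bigl(1-\frac t\tau\Bigr)\bigl(1-c(t)\bigr),\qquad\text{where}\quad c(t)=\sum_{m\geq1}\Bigl(\sum_{j>m}r_j\tau^j\Bigr)\frac{t^m}{\tau^m}.
$$
The coefficients of $c$ are non-negative, and
$$
c(\tau)=\sum_j(j-1)r_j\tau^j=1+\tau P'(\tau)-P(\tau)=1-\frac1\gamma<1.
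$$
Hence $(1-c(t))^{-1}=\sum_mw_m(t/\tau)^m$, where $w_m\geq0$, $w_0=1$ and $\sum_mw_m=\gamma$. Put $W_m=w_0+\dots+w_m$ and $W_{-1}=0$. Then
$$
\pi_m\tau^m=W_m\qquad\text{and}\qquad q_m\tau^m=W_m-\tau W_{m-1}.
$$
The sequence $W_m$ is non-decreasing, so $(1-\tau)W_m\leq q_m\tau^m\leq W_m$. All the required inequalities follow.
\end{proof}

We now prove Theorem~\ref{main}. The inequality $a_k\geq\rho^k$ holds since $\rho=\inf a_k^{1/k}$. Also $a_0=1\leq C$. Let $i\geq1$. By (\ref{excess}),
\begin{equation}\label{conv}
a_l=\pi_l+\sum_{m\leq l}\epsilon_mq_{l-m}\qquad\text{for all $l\geq0$}.
\end{equation}
In particular $a_l\geq\tau^{-l}$, and so $1/\rho\leq\tau$. Fix $t$ with $0<t<1/\rho$ and put $x=t/\tau<1$. Then $P(t)>0$, and by Lemma~\ref{coef} the series $\sum q_lt^l$ converges to $(1-t)/P(t)$.

Divide (\ref{key2}) by $P(t)$ and substitute (\ref{conv}) in the right-hand side. This gives
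$$
\sum_{m\leq i}\epsilon_mt^m\sum_{l\geq0}q_lt^l\leq\sum_{l<i}\pi_lt^l+\sum_{m\leq i}\epsilon_mt^m\sum_{l<i-m}q_lt^l.
$$
Cancelling the common terms and using $\pi_lt^l\leq\gamma x^l$, we obtain
\begin{equation}\label{tails}
\sum_{m\leq i}\epsilon_mt^m\sum_{l\geq i-m}q_lt^l\leq\gamma\,\frac{1-x^i}{1-x}.
\end{equation}
By the last inequality of Lemma~\ref{coef},
$$
\sum_{l\geq i-m}q_lt^l\geq\frac{1-\tau}{1-x}\,q_{i-m}t^{i-m}.
$$
Since $\epsilon_m\geq0$, it follows from (\ref{conv}) and (\ref{tails}) that
$$
(a_i-\pi_i)t^i=t^i\sum_{m\leq i}\epsilon_mq_{i-m}\leq C(1-x^i).
$$
Finally, $\pi_it^i\leq\gamma x^i\leq Cx^i$, and so $a_it^i\leq C$. Letting $t\to1/\rho$, we get $a_i\leq C\rho^i$, as required.

\section{Proof of Theorem~\ref{groups}}

We use the following results of Jennings, Lazard and Quillen; see \cite[Chapters~11 and~12]{ddms} or \cite{mrt}. For a finitely generated pro-$p$ group $G$, the space $\mathcal L=\bigoplus_kD_k/D_{k+1}$ is a graded restricted Lie algebra generated by $\mathcal L_1$. Its restricted enveloping algebra is $\bigoplus_k\m^k/\m^{k+1}$, where $\m$ is the maximal ideal of $R=\F_p[[G]]$. Consequently,
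\begin{equation}\label{jen}
H_R(t)=\prod_{k\geq1}\Bigl(\frac{1-t^{pk}}{1-t^k}\Bigr)^{\ell_k}.
\end{equation}

Theorem~\ref{groups} follows from Theorem~\ref{main} and the next lemma. Its proof imitates Chebyshev's estimates for primes. Formula (\ref{jen}) controls the numbers $\ell_k$ on average, and the adjoint action lets us pass from averages to individual terms.

\begin{lemma}\label{chebl}
Let $G$ be a finitely generated pro-$p$ group with $\rho>1$, and let $C$ be any constant such that $a_k\leq C\rho^k$ for all $k\geq0$. Then $(\ref{cheb})$ holds.
\end{lemma}

\begin{proof}
Let $L$ be the ordinary Lie subalgebra of $\mathcal L$ generated by $\mathcal L_1$. Consider the span of the elements $y^{[p^e]}$, where $e\geq0$ and $y$ runs through a homogeneous basis of $L$. The bracket of two such elements lies in $L$. By Jacobson's formula for the $p$-th power of a sum, this span is a restricted subalgebra, so it equals $\mathcal L$. Since $\ell_m\leq a_m\leq C\rho^m$, we get
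\begin{equation}\label{ord}
0\leq\ell_k-\dim L_k\leq\sum_{m\leq k/2}\ell_m=O(\rho^{k/2}).
\end{equation}
Thus it is enough to estimate $ku_k$, where $u_k=\rho^{-k}\dim L_k$.

The adjoint action makes $\mathcal L$ a graded module over its restricted enveloping algebra. As $L$ is generated by $L_1$, for $1\leq j\leq k$ the space $L_k$ is spanned by the results of the action of $\m^{k-j}/\m^{k-j+1}$ on $L_j$. Hence $\dim L_k\leq a_{k-j}\dim L_j$, and
\begin{equation}\label{mono}
u_k\leq Cu_j\qquad\text{for $1\leq j\leq k$}.
\end{equation}

Taking the logarithmic derivative of (\ref{jen}), we find that $ka_k=\sum_{j=1}^kv_ja_{k-j}$, where
$$
v_j=\sum_{m\mid j}m\ell_m-\sum_{pm\mid j}pm\ell_m=j\dim L_j+O(j\rho^{j/2})
$$
by (\ref{ord}). Put $b_k=a_k\rho^{-k}$, so that $1\leq b_k\leq C$. Then
$$
kb_k=\sum_{j=1}^kju_jb_{k-j}+O(1).
$$
Therefore the sums $T_k=\sum_{j=1}^kju_j$ satisfy
\begin{equation}\label{aver}
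\frac kC-O(1)\leq T_k\leq Ck+O(1).
\end{equation}

By (\ref{mono}) and (\ref{aver}), $\frac{k(k+1)}2u_k\leq CT_k\leq C^2k+O(1)$. Hence $\limsup ku_k\leq2C^2$. For the lower bound, let $M$ be the integer part of $2C^2k$. The same two formulas give
$$
Ck-O(1)\leq T_M-T_k\leq Cu_k\frac{M(M+1)}2=Cu_k\bigl(2C^4k^2+O(k)\bigr).
$$
Hence $\liminf ku_k\geq\frac1{2C^4}$.
\end{proof}

\section{Proof of Theorem~\ref{euler}}

Assign degree $2$ to all relations. Then $P(t)=1-nt+dt^2$, $h_{i,1}=da_{i-1}$, and $h_{i,e}=0$ for $e>1$. Thus
$$
\epsilon_i+h_{i,1}=a_i+(d-n+1)s_{i-1}-1\leq a_i+\chi s_{i-1}-1.
$$
Let $y>\max\{\rho,1\}$. For $t=1/y$, inequality (\ref{key1}) gives $(y-1)a_i-\chi s_{i-1}<y^{i+1}-1$. Dividing by $y-1$, we get
\begin{equation}\label{rec}
s_i<\Bigl(1+\frac\chi{y-1}\Bigr)s_{i-1}+1+y+\dots+y^i\qquad\text{for $i\geq1$}.
\end{equation}
Letting $y$ decrease to $\lambda$ and recalling that $s_0=1$, we obtain
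$$
(1-\mu t)\sum_{i\geq0}s_it^i\leq\frac1{(1-t)(1-\lambda t)}.
$$
Multiplication by the series $(1-\mu t)^{-1}$, whose coefficients are positive, yields (\ref{upper}).

Note that $1+\frac\chi{\sigma-1}=\sigma$ and $\Sigma_i=\sigma\Sigma_{i-1}+1+\sigma+\dots+\sigma^i$. If $\rho<\sigma$, we can take $y=\sigma$ in (\ref{rec}). By induction, $s_k<\Sigma_k$ for all $k\geq1$. This proves (a).

If $\rho\leq\sigma$, then $\lambda=\mu=\sigma$, and (\ref{upper}) says that $s_k\leq\Sigma_k$ for all $k$. If $\rho>\sigma$, then $s_k\geq\rho^k>\Sigma_k$ for large $k$. In this case $\mu<\sigma<\rho=\lambda$, so (\ref{upper}) gives
$$
a_k\leq s_k\leq\frac{\rho^k}{(1-1/\rho)(1-\mu/\rho)}.
$$
Together with Lemma~\ref{chebl}, this proves (b).

\section{Proof of Theorem~\ref{quad}}

For quadratic algebras, Lemma~\ref{cut} has a simpler and stronger form.

\begin{lemma}\label{qcut}
If $R$ is a quadratic algebra with $d$ relations, then
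$$
a_ia_j\leq a_{i+j}+d\,a_{i-1}a_{j-1}\qquad\text{for all $i,j\geq0$}.
$$
\end{lemma}

\begin{proof}
We may assume that $i,j\geq1$. Let $V$ be the span of $X$ and $Y\subseteq V\otimes V$ the span of the relations. The space $R_{i+j}$ is the quotient of $V^{\otimes(i+j)}$ by the sum of the subspaces $V^{\otimes(l-1)}\otimes Y\otimes V^{\otimes(i+j-l-1)}$, where $1\leq l<i+j$. If the subspace with $l=i$ is omitted, the quotient is $R_i\otimes R_j$. The image of the omitted subspace in $R_i\otimes R_j$ is a quotient of $R_{i-1}\otimes Y\otimes R_{j-1}$, whose dimension is at most $d\,a_{i-1}a_{j-1}$.
\end{proof}

{\bf Proof of (a).} Let $0<t<1/\rho$. Multiply the inequality of Lemma~\ref{qcut} by $t^j$, sum over $j\geq0$ and divide by $H_R(t)$. This gives $a_i\leq t^{-i}+dt\,a_{i-1}$. Letting $t\to1/\rho$, we get $a_i\leq\rho^i+\frac d\rho a_{i-1}$, and (a) follows by induction.

\medskip

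{\bf Proof of (b).} Since $R$ is nilpotent, $d\geq1$. Put
$$
\beta_j=d^{-j/2}a_j\qquad\text{and}\qquad U_j=\frac{\sin(j+1)\theta}{\sin\theta}.
$$
Lemma~\ref{qcut} becomes
\begin{equation}\label{cg}
\beta_i\beta_j\leq\beta_{i+j}+\beta_{i-1}\beta_{j-1}.
\end{equation}

First, we show that
\begin{equation}\label{refl}
\beta_{k-1-j}\leq\beta_j\qquad\text{for $0\leq j<\tfrac{k-1}2$}.
\end{equation}
We may assume that $\beta_{k-1-j}>0$. Then $\beta_l>0$ for $0\leq l\leq k-1-j$. Since $\beta_k=0$, inequality (\ref{cg}) gives $\beta_l\beta_{k-l}\leq\beta_{l-1}\beta_{k-l-1}$. Multiplying these inequalities for $l=j+1,\dots,k-1-j$, we get
$$
(\beta_{j+1}\cdots\beta_{k-1-j})^2\leq(\beta_j\cdots\beta_{k-2-j})^2,
$$
which implies (\ref{refl}).

For $0\leq j<k$ we have $U_j=U_{k-1-j}>0$. Let $\kappa$ be the maximum of $\beta_j/U_j$ over these $j$. It is positive since $\beta_0=U_0=1$. By (\ref{refl}), it is attained at some $i$ with $2i\leq k-1$. Now (\ref{cg}) gives $\beta_l^2-\beta_{l-1}^2\leq\beta_{2l}$, while $U_l^2-U_{l-1}^2=U_{2l}$. Summing over $0\leq l\leq i$, we obtain
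$$
\kappa^2U_i^2=\beta_i^2\leq\sum_{l=0}^i\beta_{2l}\leq\kappa\sum_{l=0}^iU_{2l}=\kappa U_i^2.
$$
Hence $\kappa\leq1$, which is the assertion of (b).

\medskip

Both parts are optimal. For every $d\leq n^2/4$ there is a quadratic algebra with $H_R(t)=(1-nt+dt^2)^{-1}$, see \cite{ani1,popo}, and it gives equality in (a).

As for (b), write $n=2\sqrt d\cos\psi$ with $0<\psi<\frac\pi2$. The coefficient of $t^j$ in $(1-nt+dt^2)^{-1}$ is $d^{j/2}\frac{\sin(j+1)\psi}{\sin\psi}$. By Theorem~GS, it is a lower bound for $\dim R_j$ as long as $(j+1)\psi<\pi$. For every $k\geq3$, Iyudu and Shkarin \cite{isk} constructed a sequence of $k$-step nilpotent quadratic algebras with $\psi\to\theta$. Along this sequence, the ratio of the two sides in (b) tends to $1$ for each $j<k$. For $k=5$ and $n$ divisible by $3$, the algebras of \cite{is5} have $d=n^2/3$, that is, $\psi=\theta$. They give equality in (b) in every degree.

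\section{Concluding remarks and open questions}

The tests of Theorem~\ref{euler} with $k>1$ can succeed where the test with $k=1$ fails. The algebra with generators $x_1,\dots,x_9$ and the $25$ relations $x_ix_j$, where $1\leq i,j\leq5$, has $d>n^2/4$. However, $\rho=2+2\sqrt6$ exceeds $\sigma=1+\sqrt{17}$.

Lemma~\ref{qcut} also applies to Veronese subalgebras $R^{(k)}=\bigoplus_jR_{jk}$. If $R$ is quadratic, then $R^{(k)}$ is a quadratic algebra with $a_k$ generators and $a_k^2-a_{2k}$ relations; see \cite{popo}. Voden \cite{vod} studied whether the Golod--Shafarevich condition passes to these subalgebras. He showed that it does for infinitely many $k$ when $d$ is below roughly $\frac{n^2}{16}$, and that for generic algebras it eventually fails when $d>\frac{4n^2}{25}$. The second bound is the true one.

\begin{proposition}
Let $R$ be a quadratic algebra with $n$ generators and $d\leq\frac{4n^2}{25}$ relations. Then $a_k^2-a_{2k}<a_k^2/4$ for every $k\geq1$.
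\end{proposition}

\begin{proof}
By Theorem~GS, $a_k\geq na_{k-1}-da_{k-2}$. By induction, $a_k>\frac{4n}5a_{k-1}$ for $k\geq1$. Lemma~\ref{qcut} now gives $a_k^2-a_{2k}\leq da_{k-1}^2<a_k^2/4$.
\end{proof}

Our results concern arbitrary algebras. They do not decide Anick's conjecture \cite{ani1} that the estimate of Theorem~GS is attained by generic quadratic algebras. They also give the order of growth rather than an asymptotic formula, and we have not been able to answer the next two questions. Both have affirmative answers when $H_R=1/P$.

\begin{question}
Does $a_k/\rho^k$ converge for every Golod--Shafarevich algebra$?$
\end{question}

\begin{question}
Does $k\ell_k/\rho^k$ tend to $1$ for every Golod--Shafarevich pro-$p$ group$?$
\end{question}

Finally, we have not tried Corollary~\ref{tower} on particular fields.

\begin{question}
Is there a number field whose $p$-class field tower is not yet known to be infinite, and to which Corollary~$\ref{tower}$ applies with $k$ small enough for computation$?$
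\end{question}

\end{document}
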